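# Rewriting flash memory in polynomial time with logarithmic loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** The levels of flash memory cells can only increase between erasures. We construct zero-error rewriting codes with polynomial-time encoding and decoding that store all but O(log n) of the bits allowed by counting, where n is the number of cells. These codes use a polynomial-size random table, fixed once. A fully deterministic version loses O(log⁵ n) bits. We obtain write-once memory codes, for any fixed number of writes, that come within ε of capacity at block length ε⁻¹ polylog(1/ε). This answers a question of Shpilka. We also solve the rank-modulation rewriting problem of En Gad, Jiang and Bruck up to O(log n) bits, for every length and cost. The same method gives polynomial-time codes with the optimal second-order rate for the Z-channel.

## 1. Introduction

Logarithms are binary unless written ln.

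### Previous work

En Gad, Jiang and Bruck [1] store data in the ranking of n cells and allow each rewrite to raise the highest charge by at most r. For r = 1 and n ≤ 5 they found optimal *full-assignment* codes, in which every ranking represents a message. They asked about general lengths, non-full assignments and average cost. With Yaakobi [2], they later obtained efficient capacity-achieving codes when many cells share each rank. That analysis does not cover permutations. It rests on codes for write-once memory (WOM).

A t-write WOM code [3] stores t successive messages without ever lowering a cell. The decoder sees the current state and knows the number of the write. The capacity region is known [4]. The best efficient constructions I know are the following.

* Shpilka [5] achieves capacity with zero error for every t. Gap ε requires block length (t/ε)^{O(t/ε)}, so for fixed t the guaranteed loss is O(n log log n / log n) bits. He asks for block length poly(1/ε).
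* Polar WOM codes [6] achieve capacity but have a positive failure probability.
* Chee, Kiah, Vardy and Yaakobi [7] give short capacity-achieving codes for two binary writes. For three writes they approach sum-rate 1.809, while the capacity is 2.
* Codes for stuck-at memory [8] handle a last write, for which no cells need to be saved.

### The problem

A *state* is a map u: [n] → [q] from cells to levels. Its *type* records the number of cells at each level. A *transition* is a pair of types (a,z) such that

$$k_j:=\sum_{i\le j}a_i-\sum_{i<j}z_i\ \ge\ z_j\qquad(1\le j\le q).$$

Let u have type a. The states v ≥ u of type z are built in q *stages*. Stage j chooses V_j = v⁻¹(j) as a z_j-subset of the k_j-set

$$U_j=\{x:u(x)\le j\}\setminus(V_1\cup\dots\cup V_{j-1}).$$

The number of such states is therefore

$$N=\prod_j\binom{k_j}{z_j}.$$

A *μ-bit code* for the transition is a pair of maps Enc, Dec with the following property. For **every** u of type a and **every** m ∈ {0,1}^μ, the state v = Enc(u,m) has type z, satisfies v ≥ u, and has Dec(v) = m. Clearly μ ≤ log N.

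### Results

All algorithms receive the types as input. Assume n, q ≥ 2.

**Theorem 1.** Every transition has a code with

$$\mu\ \ge\ \log N-\log n-\log\log q-8.$$

Its encoder and decoder are deterministic, run in time poly(n,q), and read a fixed table of poly(n,q) bits. A uniformly random table works for all states and messages simultaneously with probability at least 1 − 2⁻ⁿ.

For fixed q, this is best possible up to an additive constant among bounds valid for all transitions (Section 5).

Call a transition *β-balanced* if, for each j, min(z_j, k_j − z_j) is either 0 or at least k_j/β.

**Theorem 2.** Fix β. For β-balanced transitions there are deterministic poly(n,q)-time algorithms, using no table, that do the following. The encoder maps u and any message of ⌊log N⌋ bits to a state v ≥ u of type z and a side string of fixed length O(log⁵ n). The decoder recovers the message from v and the side string.

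In both applications below, the side string is stored within the n cells.

**Corollary 3 (WOM).** Let (R_1,…,R_t) lie in the capacity region of t-write WOM with q levels.

1. There are zero-error polynomial-time codes, using tables, that store nR_i − O(q log n) bits in write i.
2. For fixed q, t and (R_i), there are zero-error deterministic polynomial-time codes, without tables, that store nR_i − O(log⁵ n) bits in write i.

Part 2 answers Shpilka's question, with block length O(ε⁻¹ log⁵(1/ε)). Part 1 shows that every WOM code can be replaced by an efficient one of the same length, at a price of O(q log n) bits per write.

In rank modulation there are q ranks with ν cells each, so n = qν. The case ν = 1 is that of [1]. With rank 1 lowest, rewriting u to v costs max_x(u(x) − v(x)) [1,2]. For 1 ≤ r < q, the number of states reachable at cost at most r is

$$N_r=\prod_{j=1}^q\binom{\min(r+1,\,q-j+1)\,\nu}{\nu}.$$

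For permutations this is r!(r+1)^{n−r}.

**Corollary 4 (rank modulation).**

1. For all q, ν and r there is a polynomial-time full-assignment code, using a table, with worst-case cost at most r and at least log N_r − log n − log log q − 8 bits.
2. For fixed r, deterministic polynomial-time codes without tables store log N_r − O(log⁵ n) bits, uniformly in q and ν.
3. Any code, fully assigned or not, whose average cost for uniform messages is at most r stores at most log N_r + log(r+1) bits.

The Z-channel changes each 1 to 0 independently with probability p. Let C and V be its capacity and dispersion, and let Q be the Gaussian tail function.

**Theorem 5.** Fix p, ε ∈ (0,1). The Z-channel has codes of length n and average error probability at most ε that carry

$$nC-\sqrt{nV}\,Q^{-1}(\varepsilon)-O(\log n)$$

bits and are encoded and decoded in polynomial time using a polynomial-size table.

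This matches the best unrestricted codes up to O(log n) bits [9]. The best previous polynomial-time guarantee I know is nC − O(n^{1/2+α}), for any fixed α > 0 [10].

The polynomial running times are large, and I do not claim that the codes are practical. The exact optimal number of messages in the model of [1] remains open.

### Method

Scanning the cells in a fixed order gives the encoder an amount of freedom that fluctuates in a way the decoder cannot see. We instead list the cells of each V_j in an arbitrary order. The number of options at each step is then independent of u and of earlier choices. Hashing prefixes at exactly this rate turns the encoder's search into a critical branching process, which has polynomial size. The memory does not record the order, so the decoder searches for it with a second critical branching process.

Searching a tree pruned by prefix hashes is an old idea from sequential decoding. It was applied to sets in [11]. The proof of Theorem 2 also draws on bits-back coding [12], the compress-or-random method of catalytic computation [13], and the generators of Nisan and Trevisan [14].

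## 2. Proof of Theorem 1

**Lemma 6.** Let Y_0 = L. For 1 ≤ i ≤ n, conditionally on the past, let Y_i have distribution Bin(g_iY_{i−1}, p_i), where g_i and p_i are constants. Suppose that ρ_i = ∏_{h≤i} g_hp_h ≥ 1 for all i. Then, except with probability at most 2e^{−L/(24n)},

$$L\rho_i/2\le Y_i\le 3L\rho_i/2\qquad\text{for all } i\le n.$$

*Proof.* Put W_i = Y_i/ρ_i. For |θ| ≤ 1,

$$\mathbb E[e^{\theta W_i}\mid\text{past}]\le\exp\big(\rho_iW_{i-1}(e^{\theta/\rho_i}-1)\big)\le\exp\big((\theta+\theta^2)W_{i-1}\big).$$

Hence exp(θ(W_i − L) − θ²∑_{h<i}W_h) is a nonnegative supermartingale starting at 1. Suppose W first leaves [L/2, 3L/2] at time i ≤ n. Then ∑_{h<i}W_h ≤ 3nL/2. For one of θ = ±1/(6n), the supermartingale is then at least exp(L/(12n) − L/(24n)). Apply the maximal inequality for each sign. ∎

### Parameters

Put Λ = ⌈4n ln q⌉ + 2. Choose powers of two K ∈ [8Λ, 16Λ) and L ∈ [24nΛ, 48nΛ). Then K < 128 n log q. If N < K, the theorem holds with μ = 0, so assume N ≥ K.

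Let λ_1 ≤ … ≤ λ_n be the levels of a state of type z. An ordering (x_1,…,x_n) of the cells *lists* the state v with v(x_i) = λ_i. If i is the h-th index with λ_i = j, put

$$e_i=k_j-h+1,\qquad d_i=z_j-h+1.$$

Consider choosing distinct cells x_1, x_2, … in turn.

* Under the constraints u(x_i) ≤ λ_i, step i has exactly e_i options.
* Under the constraints v(x_i) = λ_i, step i has exactly d_i options.

Put E_i = e_1⋯e_i and D_i = d_1⋯d_i. The ratio E_i/D_i is nondecreasing and runs from 1 to N. Define the nondecreasing integers

$$c_i=\lfloor\log D_i\rfloor,\qquad \mu_i=\max\{0,\ \lfloor\log(E_i/D_i)\rfloor-\log K\}.$$

The message length μ = μ_n satisfies the bound in the theorem.

### The code

A *node of depth i* is a tuple (σ, x_1,…,x_i), where σ ∈ [L] is a tag and the cells are distinct. The nodes form a forest with L roots. Tags are never stored in the memory.

For now, assign the following values independently and uniformly:

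* to each node of depth i ≥ 1, a check string of c_i − c_{i−1} bits and a data string of μ_i − μ_{i−1} bits;
* to each state v of type z, a selector g(v) ∈ [4L].

A node is *sound* if all check strings on its path from the root are zero. Its *label* is the concatenation of the data strings on that path.

**Decoder.** Given v, generate depth by depth all sound nodes satisfying v(x_h) = λ_h at every step. Abort if some depth has more than 3L of them. Sort those of depth n lexicographically and output the label of the g(v)-th. After an abort, or if there is no such node, output the zero string.

**Encoder.** Given u and m, generate depth by depth all sound nodes that satisfy u(x_h) ≤ λ_h at every step and whose label is a prefix of m. Abort if some depth has more than 6KL of them. Each surviving node of depth n lists a state v ≥ u. Run the decoder on each such state and output the first that decodes to m.

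Any output of the encoder is correct. It remains to bound the probability that there is none.

### Analysis

For fixed v, the decoder's search is a process as in Lemma 6, with ρ_i = D_i2^{−c_i} ∈ [1,2). So, except with probability 2qⁿe^{−Λ}, the decoder aborts on no state at all.

Fix (u,m). The encoder's search is also such a process, with

$$\rho_i=\big(D_i2^{-c_i}\big)\big((E_i/D_i)2^{-\mu_i}\big)\in[1,4K),\qquad\rho_n\ge K.$$

Except with probability 2e^{−Λ}, it does not abort and ends with at least KL/2 survivors.

Condition on check and data strings for which both conclusions hold. Let s_v be the number of survivors that list v. All of them occur in the decoder's list for v and have label m. The selectors are still independent, so the probability that no survivor is selected is

$$\prod_v\Big(1-\frac{s_v}{4L}\Big)\le e^{-K/8}\le e^{-\Lambda}.$$

Thus the encoder fails on (u,m) with probability at most 5qⁿe^{−Λ}.

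Because of the abort rules, the encoder and its calls to the decoder inspect at most J = poly(n,q) random values, whatever those values are. Take a binary field whose elements have poly(n,q) bits, enough to encode any query or answer. Obtain all the values from evaluations of one random polynomial of degree less than J. Its coefficients are the table.

Any J evaluations are independent and uniform. The encoder's run on (u,m) therefore has the same distribution as before. There are at most q^{2n} pairs (u,m), so the probability that any of them fails is at most 5q^{3n}e^{−Λ} ≤ 2⁻ⁿ. ∎

## 3. Proof of Theorem 2

The encoder keeps a string of data that has yet to be stored. In each round, part of this string serves as the randomness for a search. If the search succeeds, some of the data moves into the memory. If it fails, the encoder compresses the supposedly random part. In either case the string shrinks by the round's capacity, up to O(log n) bits.

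Assume n is large in terms of β; otherwise the side string can hold the whole message. Put

$$\ell=\lceil\log n\rceil,\qquad\delta=2^{-\ell-1}\ge\frac1{4n},\qquad\Sigma=\{0,1\}^\kappa,$$

where κ is a sufficiently large constant multiple of 3ℓ. Elements of Σ are *seeds*. Note that |Σ| = poly(n).

### 3.1 Finding good seeds or compressing

A *test* assigns to each sequence c of fewer than 2^ℓ seeds a set Bad(c) ⊆ Σ of density at most δ. We require Bad(c) to be computable in polynomial time from c and a description of the test. A sequence y_1,…,y_m *fails after c* if y_i ∈ Bad(c y_1⋯y_{i−1}) for some i.

We use one standard result [15]. For all b and η > 0 there is a binary code with b message bits and length a power of two bounded by poly(b/η), with the following property. Encoding, and listing all messages whose codewords agree with a given word in at least a 1/2 + η fraction of positions, take deterministic time poly(b/η). Reed–Solomon codes concatenated with Hadamard codes have this property.

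For b ≤ n² and η = n⁻², repetition gives such a code 𝒞 with coordinates indexed by Σ.

Let X consist of ℓκ *chunks* X_{j,h} ∈ {0,1}^b, for j ∈ [ℓ] and h ∈ [κ]. Define

$$\pi_j(y)=\big(\mathcal C(X_{j,1})_y,\dots,\mathcal C(X_{j,\kappa})_y\big),$$

$$G_0(y)=y,\qquad G_j(y)=G_{j-1}(y)\,G_{j-1}(\pi_j(y)).$$

Thus G_j(y) is a sequence of 2^j seeds.

**Lemma 7.** Given X and a test, one can find in deterministic polynomial time one of the following.

(a) A seed y such that G_ℓ(y) does not fail after the empty sequence.

(b) A pair (j,h), a sequence c after which some sequence fails, and O(ℓ) further bits. From these, the test and the other chunks, X_{j,h} can be recovered in polynomial time.

*Proof.* For |c| ≤ 2^ℓ − 2^j, let F_j(c) be the fraction of y for which G_j(y) fails after c. It is computable in polynomial time. Put ε_j = (2^{j+1} − 1)δ, so that ε_j = 2ε_{j−1} + δ and ε_ℓ < 1. Call (j,c) a *violation* if F_j(c) > ε_j. There is no violation with j = 0.

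If no seed satisfies (a), then (ℓ, empty) is a violation. At a violation (j,c), examine (j−1, c) and all pairs (j−1, cG_{j−1}(y)). If one is a violation, move to it. After fewer than ℓ moves we reach a violation (j,c) for which none of these pairs is one.

Let f(y,y′) indicate that G_{j−1}(y′) fails after cG_{j−1}(y). Then

$$\mathbb E_{y,y'}f(y,y')\le\varepsilon_{j-1},\qquad \mathbb E_yf(y,\pi_j(y))\ge F_j(c)-F_{j-1}(c)>\varepsilon_{j-1}+\delta.$$

Let φ_h be the mean of f(y,y′) when y is uniform, the first h bits of y′ are those of π_j(y), and the rest are uniform. Then φ_κ − φ_0 > δ, so φ_h − φ_{h−1} > δ/κ for some h.

For e ∈ {0,1}, let f_y(e) be the mean of f(y,y′) when y′ consists of the first h−1 bits of π_j(y), then e, then uniform bits. Put A_y = (f_y(0) − f_y(1))/2. Then

$$\mathbb E_y\big[A_y(-1)^{\mathcal C(X_{j,h})_y}\big]=\varphi_h-\varphi_{h-1}>\delta/\kappa.$$

The vector A can be computed from the test, c, j, h and the other chunks. It does not use X_{j,h}.

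For θ uniform in [−1,1] we have A_y = E sign(A_y − θ). So one of at most |Σ| + 1 threshold words agrees with 𝒞(X_{j,h}) in a fraction exceeding 1/2 + δ/(2κ) ≥ 1/2 + η. List-decode all the threshold words. The union of the lists has polynomial size and contains X_{j,h}. Output its index in that union. ∎

### 3.2 One round

A *round* is a sequence of tasks, each of the form "choose a z-subset of a k-set of cells". The parameters k and z of each task are public, and the chosen sets are disjoint. The round's *size* is s = ∑k, and its *capacity* is w = ∑ log binom(k,z) ≤ s.

The k-sets may depend on earlier choices in the round. We require that they be computable in polynomial time from those choices and a *description* of sℓ bits known to the encoder.

**Lemma 8.** There are absolute constants C_0, C_1 with the following property. Take a round of size s ≤ βn and a data string of length B ≥ C_0sℓ³. In deterministic polynomial time one can perform the tasks and produce a new data string of length

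$$B-\lfloor w\rfloor+C_1\ell.$$

The old string can be recovered in polynomial time from the new string and the chosen sets.

*Proof.* Choose the elements of the subsets one at a time, task by task. There are T = ∑z ≤ min(s,n) steps. Step i has a fixed number e_i ≤ n of options, and e_1⋯e_T = 2^w∏z!. Put

$$\mu_i=\lfloor\log(e_1\cdots e_i)\rfloor,\qquad \rho_i=e_1\cdots e_i\,2^{-\mu_i}\in[1,2).$$

Set b = s(ℓ + κ + 1), which is at most n². Split the data into X, consisting of ℓκ chunks of b bits, a *payload* of μ_T ≤ sℓ bits, and a remainder. This is possible if C_0 is large.

*The test.* Let L = 64n³, and let 𝔽 be the field of size 2^{κ/3}. We may assume |𝔽| ≥ n(3Ln)². Identify the tags σ ∈ [L], and likewise the cells, with distinct field elements. A seed (α_0,α_1,α_2) ∈ 𝔽³ hashes the node (σ,x_1,…,x_i) to the first μ_i − μ_{i−1} bits of

$$\alpha_1(\sigma+x_1\alpha_0+\dots+x_i\alpha_0^i)+\alpha_2.$$

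Let P_0 consist of the L roots. Let P_i consist of the legal children of nodes in P_{i−1} whose hash under the i-th seed equals bits μ_{i−1}+1,…,μ_i of the payload. Put W_i = |P_i|/ρ_i. Declare the i-th seed bad if i ≤ T, no earlier seed was bad, and

$$|W_i-W_{i-1}|>L/(2n).$$

Until a bad seed occurs, W_i stays in [L/2, 3L/2]. Hence badness is computable in polynomial time from the round's description and the payload.

We check the density of bad seeds. Fix earlier seeds, none of them bad. There are at most 3Ln children, and each has a uniform hash, so E W_i = W_{i−1}. The polynomials of two distinct children agree at α_0 with probability at most n/|𝔽|. When they do not agree, the two hashes are independent. Therefore

$$\operatorname{Var}W_i\le\operatorname{Var}|P_i|\le3L+(3Ln)^2n/|\mathbb F|\le4L.$$

By Chebyshev's inequality, the bad seeds have density at most 16n²/L = 1/(4n) ≤ δ. So we have a test, and we apply Lemma 7.

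*Case (a).* With seeds G_ℓ(y), the set P_T is nonempty. Choose the subsets given by its first node. Delete the payload from the data. Append y, the node's tag, and ⌈log ∏z!⌉ bits specifying the order within each subset. The new length is at most B − w + O(ℓ). To invert, rebuild the node, compute the seeds from X and y, and read the payload from the hashes.

*Case (b).* Choose the subsets arbitrarily. Some sequence fails after c, so |c| < T ≤ s. Delete X_{j,h}. Append the round's description, the sequence c with its length, the pair (j,h), and the further O(ℓ) bits. The new length is at most

$$B-b+s\ell+s\kappa+O(\ell)\le B-w+O(\ell).$$

The payload is still present, so the decoder can reconstruct the test and recover the deleted chunk.

Finally, add a bit indicating the case, use fixed-width fields, and pad to the stated length. ∎

### 3.3 Scheduling the rounds

Put Φ(x,y) = (x+y)log(x+y) − x log x − y log y. This function is homogeneous of degree one. If nonnegative integers x′, y′ are within O(1) of x, y ∈ [0,n], Stirling's formula gives

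$$\log\binom{x'+y'}{x'}=\Phi(x,y)+O(\log n).\tag{1}$$

Call stage j *active* if 0 < z_j < k_j. The other stages offer no choice and are filled in when reached. We use two kinds of round.

* A *run* consists of consecutive whole active stages. An intervening inactive stage takes either none or all of the available cells. So each k-set in a run consists of a fixed set of new cells, together with either all or none of the previous task's leftovers. Listing the new cells gives a description of at most sℓ bits.
* A *piece* is part of one stage. Sort U_j by cell index. The piece in positions p+1,…,p′ has the task of choosing ⌊z_jp′/k_j⌋ − ⌊z_jp/k_j⌋ of those cells. Its description is the list of those cells. The decoder finds the set chosen in each piece by sorting V_j and counting.

Let R be the total size of the unprocessed parts of active stages. Initially R ≤ β∑z_j ≤ βn, and the data string is the message. Define the *cap* s* = ⌊R/(2βC_0ℓ³)⌋.

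While s* ≥ 1, apply Lemma 8 to the following round. If the current stage is partly processed or has size greater than s*, take the next piece, of size s* or whatever remains of the stage if that is smaller. Otherwise take a maximal run of size at most s*. When s* = 0, complete v arbitrarily and output the data string as the side string.

The schedule depends only on (a,z), so the decoder can undo the rounds in reverse order. Three points remain.

*There is always enough data.* We have log binom(k,z) ≥ min(z, k−z). By balance, the unprocessed parts have capacity at least R/β − 1, where the 1 accounts for rounding in a partly processed stage. Splitting a stage cannot increase its capacity, and a round shortens the data by at most its capacity. Hence, while s* ≥ 1,

$$B\ge R/\beta-2\ge R/(2\beta)\ge C_0s^*\ell^3.$$

*There are O(ℓ⁴) rounds.* Any three consecutive rounds have total size at least the cap of the third. This is clear if one of them is a piece whose size equals its cap. Otherwise the second and third are both runs, and it follows from the maximality of the second. So R shrinks by a factor of at least 1 + 1/(4βC_0ℓ³) every three rounds.

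*The side string is short.* By (1) and homogeneity, splitting loses O(ℓ) bits of capacity per piece. Lemma 8 loses O(ℓ) bits per round. The part left unprocessed has capacity O(ℓ³). The final string therefore has length O(ℓ⁵). ∎

## 4. Applications

### Proof of Corollary 3

We first recall the converse of [4] in a convenient form. Take any t-write code of length n, with M_i messages in write i, and feed it independent uniform messages. Let v_i be the state after write i. Let F_i(j) be the probability that a uniformly random cell has level at most j in v_i. Then 1 = F_0 ≥ F_1 ≥ … ≥ F_t on [q]. Put F_i(0) = 0.

Let Y and Y′ be the levels of the random cell before and after write i. Then

$$\log M_i\le H(v_i\mid v_{i-1})\le nH(Y'\mid Y).$$

Given Y, reveal the indicators of Y′ = 1, Y′ = 2, … in turn. The j-th indicator is zero unless Y ≤ j ≤ Y′, and whether this event holds is already known at that point. The chain rule gives

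$$\frac{\log M_i}{n}\le\sum_j\Phi\big(F_i(j)-F_i(j-1),\ F_{i-1}(j)-F_i(j)\big).\tag{2}$$

By compactness, every point of the capacity region satisfies (2), with R_i on the left, for some such sequence (F_i).

Now prescribe that exactly ⌊nF_i(j)⌋ cells have level at most j after write i. In the resulting transition, z_j and k_j − z_j are within 1 of n times the two arguments of Φ in (2). By (1), log N ≥ nR_i − O(q log n). Theorem 1 gives part 1.

If an argument of Φ in (2) is zero, the corresponding integer is exactly zero. Otherwise, for fixed (F_i), that integer is Θ(n). So the transitions are β-balanced for a constant β. Reserve O(log⁵ n) fresh cells for the side string of each write, and apply Theorem 2 to the remaining cells. This gives part 2. ∎

### Proof of Corollary 4

The cost is at most r exactly when v ≥ u′, where u′ = max(u − r, 1). The type of u′ is fixed. This defines a transition with z_j = ν and k_j = min(r+1, q−j+1)ν. Theorem 1 gives part 1, since its decoder is defined on every state.

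For part 2, let S = O(log⁵ n) bound the side length in Theorem 2 for β = r+1. Put g = ⌈S/ν⌉. If q < 2g, then g ≥ 2, so n < 4S and log N_r = O(S). There is then nothing to prove.

Otherwise merge the top 2g ranks into one level, in both u′ and v. The merged transition is (r+1)-balanced, and Theorem 2 chooses V_1,…,V_{q−2g}. Omit this step if q = 2g.

Fill the remaining ranks in pairs (j, j+1). At least 2ν cells are available at stage j. Take any 2ν of them and divide them equally between the two ranks. The decoder sees their union, so enumerative coding of the division stores ⌊log binom(2ν,ν)⌋ ≥ ν bits. The g pairs therefore hold the side string, and their other bits hold more of the message.

If g = 1, the pair loses less than one bit against the last two factors of N_r. If g > 1, then gν < 2S, and the last 2g factors contribute only O(S) bits to log N_r. In both cases the total loss is O(S).

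For part 3, there is a state from which the mean cost of a uniform message is at most r. Costs are nonnegative integers. By Markov's inequality, at least a fraction 1/(r+1) of the messages cost at most r from that state. There are at most N_r such messages. ∎

### Proof of Theorem 5

Let π be the capacity-achieving probability of input 0, and put ω = (1−π)p. Direct computation gives

$$C=\Phi(\pi,1-\pi)-\Phi(\pi,\omega),\qquad V=(1-\pi)p(1-p)\log^2\frac{\pi+\omega}{\omega}.$$

Each codeword will have z = ⌊πn⌋ zeros. The received zero set contains the transmitted one and has size z + Bin(n−z, p). By the Berry–Esseen theorem, this size exceeds k with probability at most ε − 1/n, for some integer

$$k=(\pi+\omega)n+\sqrt{n(1-\pi)p(1-p)}\;Q^{-1}(\varepsilon)+O(1).$$

Use the forest of Section 2 to depth z, with the constants K, L for q = 2, and with e_i = n−i+1 and d_i = k−i+1. The encoder may choose any cells, and the decoder searches within a given k-set. No selectors are needed.

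As before, Lemma 6 and a union bound give a polynomial-size table with two properties:

* for every label, the encoder's search finds a sound node of depth z with that label;
* for every k-set, the decoder's search has at most 3L nodes at each depth.

Form the label from the message followed by a pairwise independent hash of the message, of length ⌈log(3Ln)⌉. Transmit the word whose zeros are the cells of the first node found. If at most k zeros are received, extend them to a k-set and search it. The resulting list contains the transmitted label.

Conditionally on the hash of the true message, each other message's hash is uniform. So a wrong entry of the list passes the hash check with probability at most 1/n in total. Some fixed hash function therefore gives average error at most ε.

The number of message bits is log binom(n,z) − log binom(k,z) − O(log n). By (1) and Taylor expansion in k, this equals nC − √(nV) Q⁻¹(ε) + O(log n). ∎

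## 5. The logarithmic loss is necessary

Take a = (⌊n/2⌋, ⌈n/2⌉) and z = (1, n−1), with any further levels empty. Then N = ⌊n/2⌋. A state of type z is specified by its single low cell. The cells representing any one message must meet every ⌊n/2⌋-set, so there are more than n/2 of them. Hence there is only one message, and the loss is log n − O(1) bits.

A logarithmic loss also occurs in the model of [1].

**Proposition 9.** Let h = ⌊√(r+1)⌋ and n ≥ r+h. A full-assignment permutation code with worst-case cost at most r has at most √e · N_r/h messages.

*Proof.* Let f(m) be the least size of a set of permutations of m cells that can be reached from every permutation at cost at most r. Then f(r+1) = 1.

For m > r+1, take such a set. Some cell x lies in the top r+1 ranks in at most a fraction (r+1)/m of its members. Only those members are reachable from permutations with x on top. Deleting x from them gives a valid set for m−1 cells. So f(m) ≥ m·f(m−1)/(r+1).

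In particular f is strictly increasing, so f(r+h) ≥ h. Each message needs at least f(n) permutations, and

$$\frac{n!}{f(n)}\le\frac{(r+h)!\,(r+1)^{n-r-h}}{h}=\frac{N_r}{h}\prod_{i=0}^{h-1}\Big(1+\frac{i}{r+1}\Big)\le\frac{\sqrt e\,N_r}{h}.\qquad∎$$

For r = ⌊n/2⌋, the optimal loss of a full-assignment code is therefore Θ(log n), and Corollary 4 attains this order in polynomial time.

## References

1. E. En Gad, A. Jiang, J. Bruck, Compressed encoding for rank modulation, ISIT 2011; arXiv:1108.2741.
2. E. En Gad, E. Yaakobi, A. Jiang, J. Bruck, Rank-modulation rewrite coding for flash memories, arXiv:1312.0972.
3. R. Rivest, A. Shamir, How to reuse a "write-once" memory, *Information and Control* 55 (1982).
4. C. Heegard, On the capacity of permanent memory, *IEEE Trans. Inf. Theory* 31 (1985). F.-W. Fu, A. J. Han Vinck, On the capacity of generalized write-once memory with state transitions described by an arbitrary directed acyclic graph, *ibid.* 45 (1999).
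5. A. Shpilka, Capacity achieving multiwrite WOM codes, arXiv:1209.1128.
6. D. Burshtein, A. Strugatski, Polar write once memory codes, arXiv:1207.0782.
7. Y. M. Chee, H. M. Kiah, A. Vardy, E. Yaakobi, Explicit and efficient WOM codes of finite length, *IEEE Trans. Inf. Theory* 66 (2020).
8. A. Gabizon, R. Shaltiel, Invertible zero-error dispersers and defective memory with stuck-at errors, RANDOM 2012. R. Con, R. Gabrys, E. Yaakobi, One code fits all: strong stuck-at codes for versatile memory encoding, arXiv:2403.19061.
9. Y. Polyanskiy, H. V. Poor, S. Verdú, Channel coding rate in the finite blocklength regime, *IEEE Trans. Inf. Theory* 56 (2010), refining V. Strassen (1962).
10. H.-P. Wang, I. Duursma, Polar codes' simplicity, random codes' durability, *IEEE Trans. Inf. Theory* 67 (2021). For symmetric channels, V. Guruswami, A. Riazanov, M. Ye, Arıkan meets Shannon, STOC 2020.
11. L. Baird, W. Bahn, M. Collins, Jam-resistant communication without shared secrets through the use of concurrent codes, US Air Force Academy report, 2007. T. Christiani, R. Pagh, Set similarity search beyond MinHash, STOC 2017.
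12. D. Severo, J. Townsend, A. Khisti, A. Makhzani, K. Ullrich, Compressing multisets with large alphabets, DCC 2022.
13. J. Cook, J. Li, I. Mertz, E. Pyne, The structure of catalytic space: capturing randomness and time via compression, STOC 2025.
14. N. Nisan, Pseudorandom generators for space-bounded computation, *Combinatorica* 12 (1992). L. Trevisan, Extractors and pseudorandom generators, *J. ACM* 48 (2001).
15. M. Sudan, L. Trevisan, S. Vadhan, Pseudorandom generators without the XOR lemma, *J. Comput. Syst. Sci.* 62 (2001).
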